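\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Reg}[1]{\mathcal O_{#1}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{innerthm}{Theorem}
\newenvironment{letterthm}[1]
 {\renewcommand\theinnerthm{\arabic{section}.\arabic{equation}#1}\innerthm}
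 {\endinnerthm}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Group schemes on polar rings over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over any commutative ring and for any $n\ge2$, the group schemes whose points in a possibly nonunital algebra depend functorially only on its $n$-fold product. They are the ones that admit an action of $\mu_{n-1}$ of weight one on the co-Lie complex. Bauer proved that $p$-adic affine groups over a perfect field of characteristic $p$ have this property for $n=p$. We extend his theorem to all $p$-adic groups, flat or not, over any algebra over the Tate--Oort ring $\Lambda_p$, and show that this range of bases is optimal. We also decide when the $p$-adic hypothesis can be dropped, classify the smooth connected examples over an algebraically closed field of characteristic $p$, and prove the graded version over all $\Z_{(p)}$-algebras.
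\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a commutative ring with unit. We write $\Alg_k$ for the category of commutative, associative, \emph{not necessarily unital} $k$-algebras. Bauer \cite{B1} introduced the following weaker structure, for prime $n$.

\begin{defn}
Let $n\ge 2$. An \emph{$n$-polar $k$-algebra} is a $k$-module $P$ with a symmetric multilinear product $\langle x_1,\dots,x_n\rangle\in P$ such that $\langle\langle x_1,\dots,x_n\rangle,x_{n+1},\dots,x_{2n-1}\rangle$ is symmetric in all its arguments.
\end{defn}

These form a category $\Pol_n(k)$, and retaining only $n$-fold products gives a functor $\pol\colon\Alg_k\to\Pol_n(k)$. We call a functor $X$ on $\Alg_k$ \emph{$n$-polar} if $X\cong\tilde X\circ\pol$ for a functor $\tilde X$ on $\Pol_n(k)$. If $X$ takes values in groups, we require the same of $\tilde X$ and of the isomorphism.

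A $k$-scheme or ind-scheme $X$ with a base point $e\in X(k)$ defines a functor on $\Alg_k$: we let $X(A)$ be the fibre over $e$ of $X(A_+)\to X(k)$, where $A_+=k\oplus A$. For unital $A$ this is the usual set of points. We are mainly interested in the following commutative groups, where $p$ is a prime:
\begin{itemize}
\item \emph{formal groups}, i.e.\ abelian group functors that are filtered colimits of finite $k$-schemes;
\item \emph{$p$-adic groups}, by which we mean group schemes or ind-schemes each of whose points is killed by a power of $p$, and also inverse limits of group schemes each killed by a power of $p$;
\item \emph{$p$-adic affine groups}, i.e.\ inverse limits of affine group schemes each killed by a power of $p$.
\end{itemize}
No flatness or finiteness is assumed. The $p$-adic groups include $p$-divisible groups, as well as the $p$-adic affine groups and formal $p$-groups of \cite{B1}.

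The main theorem of \cite{B1} says that over a perfect field of characteristic $p$, the functors of points of $p$-adic affine groups and of formal groups factor through $p$-polar algebras. The sequel \cite{B2} proves a graded version over the same fields. Both proofs use Dieudonn\'e theory. If only unital test algebras are allowed, the bare existence of a factorization turns out to need no hypotheses at all (Prop.~\ref{prop:unital}). We therefore allow nonunital ones throughout. This makes our positive results stronger, and our negative results are to be read in this sense.

For a pointed scheme $X$, let $\ell_X=Le^*L_{X/k}$ be the cotangent complex at the base point, and put $\omega_X=H^0(\ell_X)$ and $\nu_X=H^{-1}(\ell_X)$. Thus $\omega_X$ is the cotangent module at $e$, and $\nu_X=0$ if $X$ is smooth. An action of $\mu_m$ on $X$ fixing $e$ makes both modules $\Z/m$-graded. Our main result is a complete criterion.

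\begin{thm}\label{thm:criterion}
Let $k$ be any ring and $n\geq2$. A pointed $k$-scheme $X$ is $n$-polar if and only if it admits an action of $\mu_{n-1}$, fixing the base point, for which $\omega_X$ and $\nu_X$ are concentrated in degree $1$. A group scheme, commutative or not, is $n$-polar if and only if it admits such an action by group automorphisms.
\end{thm}

Let $\zeta\in\Z_p$ be a primitive $(p-1)$st root of unity, and let
\[
\Lambda_p=\Z\Bigl[\zeta,\frac1{p(p-1)}\Bigr]\cap\Z_p
\]
be the ring of Tate and Oort \cite{TO}. Every $\Z_p$-algebra, and in particular every ring in which $p$ is nilpotent, is a $\Lambda_p$-algebra. The two halves of Bauer's theorem have the following optimal forms.

\stepcounter{equation}
\begin{letterthm}{A}\label{thm:padic}
For a ring $k$, the following are equivalent:
\begin{enumerate}
\item every $p$-adic group over $k$ is $p$-polar;
\item the group $\mu_p$ over $k$ is $p$-polar;
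\item $k\cong k'\times k''$, where $k'$ is a $\Lambda_p$-algebra and $p$ is invertible in $k''$.
\end{enumerate}
In this case the factorizations can be chosen naturally for $\Z_p$-linear homomorphisms.
\end{letterthm}

\begin{letterthm}{F}\label{thm:formal}
Let $k$ be a field of characteristic $p$. All formal groups over $k$ are $p$-polar if and only if $k$ is perfect or $p\le3$. Otherwise, there is one that has no factorization even on finite-dimensional algebras.
\end{letterthm}

In the affine case, the extended functor is again representable. Let $\hull$ be the left adjoint of $\pol$.

\begin{thm}\label{thm:representable}
Let $G$ be a $p$-adic affine group over a $\Lambda_p$-algebra $k$. Let $P_G$ be the set of functions $f$ in the augmentation ideal of $\Reg G$ with $f(\zeta x)=\zeta f(x)$. Then $P_G$ is a $p$-polar algebra, $\Reg G\cong\hull(P_G)_+$, and one can take $\tilde G=\Hom_{\Pol_p(k)}(P_G,-)$.
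\end{thm}

For locally free groups of order $p$, this is the presentation of $\Reg G$ by one generator and a relation $x^p=ax$ found in \cite{TO}. The idea of decomposing $\Reg G$ under Teichm\"uller representatives comes from that paper; see also \cite{Ra}.

Next we ask how far the $p$-adic hypothesis can be relaxed. Every algebra is the same thing as a $2$-polar algebra, and we will see that every commutative group scheme over a $\Z[\frac12]$-algebra is $3$-polar. For larger primes, there are few new smooth examples.

\begin{thm}\label{thm:smooth}
Let $G$ be a smooth connected algebraic group over an algebraically closed field of characteristic $p\geq3$. Then $G$ is $p$-polar if and only if it is commutative and one of the following holds:
\begin{enumerate}
\item $p=3$;
\item $p=5$ and $G\cong U\times E^g$, with $U$ unipotent, $g\ge0$, and $E\colon y^2=x^3+x$;
\item $p=7$ and $G\cong U\times E^g$, with $U$ unipotent, $g\ge0$, and $E\colon y^2=x^3+1$;
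\item $p\ge11$ and $G$ is unipotent.
\end{enumerate}
\end{thm}

Finally, we extend the factorization theorem of \cite{B2}. There, algebras are nonnegatively graded, and only elements of equal degree may be multiplied; we recall the definitions in Section~\ref{sec:graded}.

\begin{thm}\label{thm:graded}
Let $k$ be a $\Z_{(p)}$-algebra and $G$ a graded affine or formal abelian group over $k$. Then $G$ factors through graded $p$-polar algebras if and only if its restriction $G_0$ to algebras concentrated in degree $0$ is $p$-polar. In particular, it factors if $G_0$ is trivial, or if $k$ is a $\Z_p$-algebra and $G_0$ is $p$-adic.
\end{thm}

The proofs use no Dieudonn\'e theory. The algebra $\hull(P)$ is $\Z/(n-1)$-graded, and we take $\tilde X(P)$ to be the set of $\mu_{n-1}$-equivariant points of $X$ in it. The algebra $\hull(\pol A)$ differs from $A[t]/(t^{n-1}-1)$ by finitely many square-zero pieces in degrees other than $1$, and equivariant points do not detect these.

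\subsection*{Overview}
Section~\ref{sec:polar} discusses hulls and unital algebras. Section~\ref{sec:weight} classifies polar structures on functors satisfying excision and proves Thm.~\ref{thm:criterion}. Theorems~\ref{thm:padic}, \ref{thm:formal} and \ref{thm:representable} are proved in Section~\ref{sec:padic}, Thm.~\ref{thm:smooth} in Section~\ref{sec:smooth}, and Thm.~\ref{thm:graded} in Section~\ref{sec:graded}.

\section{Polar rings and their hulls}\label{sec:polar}

Put $m=n-1$. Until Section~\ref{sec:graded}, ``graded'' means $\Z/m$-graded, with no signs. A \emph{polar map} between algebras is a morphism between their images under $\pol$.

The left adjoint of $\pol$ is
\[
\hull(P)=\Sym^{\ge1}(P)\big/\bigl(x_1\cdots x_n-\langle x_1,\dots,x_n\rangle\bigr).
\]
It appears in \cite[\S2]{B2}; for associative $n$-ary algebras see \cite{Si}. We grade it by placing $P$ in degree $1$, and write $u\colon P\to\pol(\hull P)$ and $\epsilon\colon\hull(\pol A)\to A$ for the unit and counit.

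The map $u$ is an isomorphism onto $\hull(P)_1$. It is clearly surjective. By \cite[\S2]{B1}, whose argument does not use that $n$ is prime, any $1+im$ elements of $P$ have a well-defined iterated product. These products define a retraction $\hull(P)_1\to P$.

\begin{prop}\label{prop:unital}
Let $X$ be any functor from $\Alg_k$ to sets, groups or abelian groups. The restriction of $X$ to unital algebras factors through $\Pol_n(k)$, naturally in $X$.
\end{prop}

\begin{proof}
For a polar map $f\colon A\to B$ of unital algebras, put $f^\natural=f(1)^{n-2}f$. We have $f(xy)=f(1)^{n-2}f(x)f(y)$, so $f^\natural$ is a morphism in $\Alg_k$. It equals $f$ if $f$ is a unital homomorphism. If $g$ is a second polar map, then $g(1)^{n-1}g=g$, and hence
\[
g^\natural(f^\natural(x))=g(1)^{n-1}g(f(1))^{n-2}g(f(x))=(gf)^\natural(x).
\]
So $f\mapsto X(f^\natural)$ extends $X$ to the category of unital algebras and polar maps. This category embeds fully faithfully in $\Pol_n(k)$, and we take the right Kan extension. The limits involved exist because every polar map from $P$ to a unital algebra factors through $\hull(P)_+$.
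\end{proof}

\section{Actions of weight one}\label{sec:weight}

\subsection{Excisive functors}
Call $X\colon\Alg_k\to\mathrm{Set}$ \emph{excisive} if $X(0)$ is a point and
\[
X(A\times_DB)\longrightarrow X(A)\times_{X(D)}X(B)
\]
is bijective whenever $B\to D$ is surjective. This is a global form of Schlessinger's conditions \cite{Schl}. Pointed schemes are excisive, because $\Spec$ takes such fibre products of unital rings to pushouts in the category of schemes \cite[\S\S4--5]{Fe}. Limits and filtered colimits of excisive functors are excisive, so all groups in the introduction are excisive.

An excisive functor is pointed and preserves finite products, and $X(I)$ is the fibre of $X(B)\to X(B/I)$ over the base point for any ideal $I$. We regard a $k$-module $M$ as an algebra with zero product. Then $X(M)$ is a $k$-module, and $M\mapsto X(M)$ is a $k$-linear functor. If $X$ is group-valued, the two group laws on $X(M)$ agree.

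A \emph{central extension} is a surjection $B\to B'$ whose kernel $M$ satisfies $BM=0$. In that case
\begin{equation}\label{eq:torsor}
B\times_{B'}B\cong B\times M,\qquad (b,b')\mapsto(b,b'-b).
\end{equation}

Let $C=k[t]/(t^m-1)$ be the Hopf algebra of $\mu_m$, with comultiplication $\Delta$ and counit $c$. An \emph{action} of $\mu_m$ on $X$ is a natural map $\rho\colon X(A)\to X(A\otimes C)$ such that
\[
(\id\otimes c)_*\rho=\id\quad\text{and}\quad\rho\rho=(\id\otimes\Delta)_*\rho.
\]
For a pointed scheme, this is the same as an action in the usual sense fixing the base point. Indeed, one applies Yoneda's lemma to unital algebras and uses $X(A)\subset X(A_+)$.

For a graded algebra $B$, define $\delta\colon B\to B\otimes C$ by $\delta(b)=b\otimes t^j$ for $b\in B_j$. The set of \emph{equivariant points} is
\[
X^\mu(B)=\{x\in X(B)\mid\rho(x)=\delta_*x\}.
\]
It is an excisive functor on graded algebras, being an equalizer of two such. We always grade $A\otimes C$ by powers of $t$. Then
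\begin{equation}\label{eq:cofree}
\rho\colon X(A)\xrightarrow{\ \cong\ }X^\mu(A\otimes C),\quad\text{with inverse }(\id\otimes c)_*.
\end{equation}
Indeed, $\rho(x)$ is equivariant by the second axiom. If $y$ is equivariant, then applying $c$ to the first factor $C$ in $\rho(y)=(\id\otimes\Delta)_*y$ gives $\rho((\id\otimes c)_*y)=y$.

\begin{defn}
An action has \emph{weight one} if $X^\mu(B)\to X^\mu(B')$ is bijective for every central extension of graded algebras whose kernel $M$ satisfies $M_1=0$.
\end{defn}

It suffices to test this when $M$ is concentrated in a single degree $j\ne1$. We call such an extension a \emph{test extension}. Given one, put
\[
F=(B\otimes C)\Big/\bigoplus_{i\neq j}M\otimes t^i .
\]
This is a central extension of $B'\otimes C$ by $M\otimes t^j$. The graded map $\delta\colon B\to F$ covers $\delta\colon B'\to B'\otimes C$ and is an isomorphism on kernels. Hence $B=B'\times_{B'\otimes C}F$ as graded algebras. By excision, for $x\in X^\mu(B')$,
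\begin{equation}\label{eq:liftF}
\text{$x$ lifts to $X^\mu(B)$ if $\rho(x)=\delta_*x$ lifts to $X^\mu(F)$.}
\end{equation}

\begin{lemma}\label{lemma:test}
An action on an excisive functor has weight one if and only if, for every test extension,
\begin{enumerate}
\item[(a)] $X^\mu(M)$ is a point, and
\item[(b)] every $x\in X^\mu(B')$ lifts to $X(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are clearly necessary. By \eqref{eq:torsor}, (a) gives injectivity. If $y\in X(B)$ lifts $x\in X^\mu(B')$, then the image of $\rho(y)\in X^\mu(B\otimes C)$ in $X^\mu(F)$ lifts $\rho(x)$. So (b) and \eqref{eq:liftF} give surjectivity.
\end{proof}

\subsection{The classification of polar structures}
In the next two lemmas, $X$ is excisive and has an action of weight one. Both are trivial for $m=1$, so we assume $m\geq2$ in their proofs.

\begin{lemma}\label{lemma:surjection}
Let $B\to B'$ be a surjection of graded algebras which is bijective in degree $1$. If $B$ is generated by $B_1$, then $X^\mu(B)\to X^\mu(B')$ is bijective.
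\end{lemma}

\begin{proof}
Let $K$ be the kernel. For each $j$ there is an $i\in\{0,\dots,m-1\}$ with $i+j\equiv1$, and then $K_jB_1^{\,i}\subset K_1=0$. So $KB^{m-1}=0$. The filtration $K\supset KB\supset KB^2\supset\cdots$ writes $B\to B'$ as a finite composite of graded central extensions whose kernels vanish in degree $1$.
\end{proof}

\begin{lemma}\label{lemma:key}
For every algebra $A$, the map $\epsilon_*\colon X^\mu(\hull(\pol A))\to X(A)$ is bijective.
\end{lemma}

\begin{proof}
Since $t^n=t$, the map
\[
\iota\colon A\to A\otimes C,\qquad a\mapsto a\otimes t
\]
is polar. It extends to a graded algebra map $\gamma\colon\hull(\pol A)\to A\otimes C$ with $(\id\otimes c)\gamma=\epsilon$. By \eqref{eq:cofree}, it is enough to show that $X^\mu(\gamma)$ is bijective. For $1\le s\le m$, put
\[
D^{(s)}=\bigoplus_{j=1}^mA^{\min(j,s)}\,t^j\subset A\otimes C,
\]
where $A^i$ is the span of all $i$-fold products. Then $D^{(1)}=A\otimes C$, and $D^{(m)}$ is the image of $\gamma$. The map $\gamma$ is bijective in degree $1$, so Lemma~\ref{lemma:surjection} gives $X^\mu(\hull(\pol A))\cong X^\mu(D^{(m)})$.

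Let $1\le i,j,l\le m$ with $l\equiv i+j$. Then $l\le i+j$, so
\[
\min(i,s)+\min(j,s)\ge\min(l,s+1).
\]
Thus each $D^{(s)}$ is a subalgebra, and $D^{(s)}D^{(s)}\subset D^{(s+1)}$ for $s<m$. The quotient $Q=D^{(s)}/D^{(s+1)}$ has zero product and $Q_1=0$, so $X^\mu(Q)$ is a point. By excision, $X^\mu(D^{(s+1)})\cong X^\mu(D^{(s)})$.
\end{proof}

A \emph{polar structure} on $X$ is an extension of $X$ to the category of algebras and polar maps. Every factorization through $\pol$ induces one.

\begin{thm}\label{thm:structures}
Let $X$ be excisive. The rule $\rho=\iota_*$ is a bijection from polar structures on $X$ to actions of $\mu_m$ of weight one. The polar structure belonging to $\rho$ is induced by the factorization
\[
\tilde X(P)=X^\mu(\hull P),
\]
which is natural for equivariant maps. If $X$ is group-valued, then all polar maps act by homomorphisms if and only if $\rho$ is a homomorphism, and in that case $\tilde X$ is group-valued.
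\end{thm}

\begin{proof}
Given an action of weight one, Lemma~\ref{lemma:key} provides a natural isomorphism $\tilde X\circ\pol\cong X$. In the resulting polar structure, a polar map $f$ acts by
\begin{equation}\label{eq:formula}
f_*=\epsilon_*\circ\hull(f)_*\circ\epsilon_*^{-1}.
\end{equation}
In particular, $\iota_*=\gamma_*\epsilon_*^{-1}=\rho$, by \eqref{eq:cofree}.

Conversely, suppose that $X$ has a polar structure. Then $\rho=\iota_*$ is an action, because $(\id\otimes c)\iota=\id$ and $\iota\iota=(\id\otimes\Delta)\iota$. If $B$ is graded and $f\colon A\to B$ is a polar map with image in $B_1$, then $\iota f=\delta f$, and so
\begin{equation}\label{eq:degreeone}
f_*X(A)\subset X^\mu(B).
\end{equation}

Consider a test extension. If $x\in X^\mu(M)$, then $\iota_*x=\delta_*x$. The coefficient of $t$ is an algebra map $M\otimes C\to M$, and applying it shows that $x$ is the base point. Next, since $j\ne1$, the polar map $\iota\colon B\to F$ kills $M$. It thus induces a polar map $\iota'\colon B'\to F$ which lifts $\iota\colon B'\to B'\otimes C$ and has image in $F_1$. For $x\in X^\mu(B')$, the point $\iota'_*x$ lies in $X^\mu(F)$ by \eqref{eq:degreeone}, and it lifts $\rho(x)$. By \eqref{eq:liftF} and Lemma~\ref{lemma:test}, the action has weight one.

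By \eqref{eq:degreeone} again, $u_*$ maps $X(A)$ to $X^\mu(\hull(\pol A))$. Since $\epsilon u=\id$, it is the inverse of $\epsilon_*$. As $f=\epsilon\circ\hull(f)\circ u$, the given polar structure is \eqref{eq:formula}. This proves the bijection. The remaining assertions follow from the formulas for $\rho$, $\tilde X$ and $f_*$.
\end{proof}

\subsection{Schemes}

\begin{proof}[Proof of Thm.~\ref{thm:criterion}]
By Thm.~\ref{thm:structures}, we have to show that an action on a pointed scheme $X$ has weight one if and only if $\omega_X$ and $\nu_X$ lie in degree $1$.

Suppose that they do, and consider a test extension. Then $X^\mu(M)$ is the module of graded maps $\omega_X\to M$, which is zero. Let $x\in X^\mu(B')$. By \cite[III.2.2]{Il}, the obstruction to lifting $x$ to $X(B)$ is a class
\[
o\in T=\Ext^1_k(\ell_X,M),
\]
which is functorial in $X$ and in the extension, and compatible with flat base change. Since $C$ is finite free, the action of $\mu_m$ on $X$ defines a grading on $T$. Here we let $\mu_m$ act trivially on $M$. The exact sequence
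\[
0\to\Ext^1_k(\omega_X,M)\to T\to\Hom_k(\nu_X,M)
\]
shows that $T$ lies in degree $1$.

Now extend scalars to $C$. The element $t\in\mu_m(C)$ acts on $X_C$, and also on the extension $B\otimes C\to B'\otimes C$ through the grading of $B$. By equivariance, these two automorphisms have the same effect on $x$. The first turns the obstruction $o\otimes1$ into $o\otimes t$, and the second turns it into $o\otimes t^j$. Since $j\ne1$, we get $o=0$. Lemma~\ref{lemma:test} applies.

Conversely, suppose that the action has weight one, and equip $X$ with the corresponding polar structure. For a localization $k'$ of $k$ and a $k'$-algebra $A$, we have $X_{k'}(A)=X(A)$ by excision. So the polar structure localizes, and we may assume that the base point lies in an affine open subscheme $\Spec A_+$. Let $x\in X(A)$ be its inclusion, and let $H=\hull(\pol A)$. By \eqref{eq:degreeone}, $y=u_*x$ is an equivariant pointed morphism from $Y=\Spec H_+$ to $X$. The composite $y\circ\Spec\epsilon=x$ is an open immersion. Hence the graded maps $\omega_X\to\omega_Y$ and $\nu_X\to\nu_Y$ are injective.

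Finally, $H_+$ is the quotient of a polynomial ring on variables of degree $1$ by an ideal $J$ generated in degree $1$. If $\mathfrak m$ is the ideal of the variables, then $\omega_Y$ and $\nu_Y$ are the cokernel and the kernel of $J/\mathfrak mJ\to\mathfrak m/\mathfrak m^2$. So they lie in degree $1$.
\end{proof}

For example, $\mu_{p-1}$ acts on the $p$-typical Witt vector scheme $W_r$ over $\Z$ by scaling all coordinates. The resulting functor is $\tilde W_r(P)=P^r$ with the usual addition polynomials, as in \cite[\S3]{B1}.

\section{\texorpdfstring{$p$}{p}-adic and formal groups}\label{sec:padic}

\subsection{Additivity of obstructions}
Let $G$ be an excisive functor with values in abelian groups. Let $\Ex(A,M)$ be the $k$-module of isomorphism classes of central extensions of $A$ by $M$, under Baer sum. For $x\in G(A)$, let $L(x)\subset\Ex(A,M)$ be the set of classes of extensions $B$ such that $x$ lifts to $G(B)$.

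If $x$ lifts to $B_1$ and to $B_2$, then it lifts to $B_1\times_AB_2$ by excision. It follows that $L(x)$ is a submodule. These submodules are preserved by pushout along linear maps $M\to M'$. For $f\colon A'\to A$ and $x\in G(A')$, excision also gives
\begin{equation}\label{eq:pullback}
E\in L(f_*x)\iff f^*E\in L(x).
\end{equation}

\begin{lemma}\label{lemma:additive}
Let $f_1,\dots,f_r\colon A'\to A$ be algebra maps, $x\in G(A')$, and $E\in\Ex(A,M)$. Then
\[
E\in L\Bigl(\sum_i f_{i*}x\Bigr)\iff\sum_if_i^*E\in L(x).
\]
\end{lemma}

\begin{proof}
Put $x_i=f_{i*}x$ and $y=\sum x_i$. On the product $\prod_{i=0}^rA$, consider the point $z=(y,x_1,\dots,x_r)$ and the class $E'=\pr_0^*E-\sum_{i\geq1}\pr_i^*E$. Let $d_i\colon A\to\prod A$ be the identity in the coordinates $0$ and $i$, and zero in the others. Then $d_i^*E'=0$, so $d_{i*}x_i$ lifts to $E'$. Hence so does $z=\sum_id_{i*}x_i$.

The point $z$ is the image of $(y,x)\in G(A\times A')$ under $\id\times(f_1,\dots,f_r)$. By \eqref{eq:pullback}, the submodule $L(y,x)$ contains $\pr_A^*E-\pr_{A'}^*\sum f_i^*E$. So it contains one of these two terms if and only if it contains the other. Now apply \eqref{eq:pullback} to the two projections.
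\end{proof}

In particular,
\begin{equation}\label{eq:torsion}
Nx=0\implies N\cdot\Ex(A,M)\subset L(x)\qquad(N\geq0).
\end{equation}

Suppose that $m$ is invertible in $k$ and that $\zeta\in k$ is a root of the cyclotomic polynomial $\Phi_m$. Then $\mu_m$ is the constant group generated by $\zeta$, and $\zeta^j-\zeta$ is a unit for $j\not\equiv1\pmod m$. An action on $G$ by homomorphisms is an automorphism $\tau$ with $\tau^m=1$. Moreover,
\[
G^\mu(B)=\{x\in G(B)\mid\tau x=\sigma_*x\},
\]
where $\sigma$ is multiplication by $\zeta^j$ on $B_j$.

\begin{prop}\label{prop:scalar}
In this situation, suppose that for every point $x$ of $G$ there are integers $b,N\geq0$ with
\[
\tau x+bx=0,\qquad Nx=0,\qquad\zeta+b\in Nk.
\]
Then the action has weight one.
\end{prop}

\begin{proof}
We check the conditions of Lemma~\ref{lemma:test} for a test extension $E$. If $x\in G^\mu(M)$, then $(\zeta^j+b)x=0$ and $(\zeta+b)x=0$ in the $k$-module $G(M)$. So $x=0$.

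Let $x\in G^\mu(B')$. Then $\sigma_*x+bx=0$, so $\sigma^*E+bE\in L(x)$ by Lemma~\ref{lemma:additive}. The automorphism $\sigma$ of $B'$ lifts to $B$ and acts by $\zeta^j$ on $M$, so $\sigma^*E=\zeta^jE$. We also have $(\zeta+b)E\in L(x)$, by \eqref{eq:torsion}. Subtracting gives $(\zeta^j-\zeta)E\in L(x)$, and hence $E\in L(x)$.
\end{proof}

Taking $m=2$, $\zeta=-1$, $\tau=-1$, $b=1$ and $N=0$, we obtain the following.

\begin{prop}\label{prop:three}
If $2$ is invertible in $k$, then every excisive functor to abelian groups is $3$-polar, naturally in the functor.\qed
\end{prop}

\subsection{The optimal base}
For the rest of this section and in the next, $n=p$, $m=p-1$, and $\zeta\in\Lambda_p$ is as in the introduction. The scheme $\Spec\Lambda_p$ is obtained from $\Spec\Z[\zeta,1/m]$ by removing all primes above $p$ except the one defined by the embedding in $\Z_p$. In particular, $\Lambda_p/p^r=\Z/p^r$.

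A $p$-adic group takes values in $\Z_p$-modules. These are torsion for the first kind of group in the definition, and $p$-adically separated for the second. So homomorphisms between groups of the same kind are automatically $\Z_p$-linear.

\begin{proof}[Proof of Thm.~\ref{thm:padic}]
(3)$\Rightarrow$(1). Algebras, polar algebras and excisive functors over $k'\times k''$ all split, so we treat the two factors separately. We construct actions of weight one that commute with $\Z_p$-linear maps. The weight one condition passes to limits, so we need only check it when every point of $G$ is killed by a power of $p$.

Over $k'$, let $\tau$ be multiplication by $\zeta\in\Z_p$. If $p^rx=0$, take $N=p^r$ and any $b\ge0$ with $b\equiv-\zeta\pmod{p^r\Lambda_p}$. Then Prop.~\ref{prop:scalar} applies. Over $k''$, take the trivial action. The $k''$-module $G(M)$ is $p$-power torsion, hence zero, and every point lifts along every central extension by \eqref{eq:torsion}. So Lemma~\ref{lemma:test} applies. In both cases, Thm.~\ref{thm:structures} gives the natural factorization.

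(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). The automorphism functor of $\mu_p$ is the constant group $\F_p^\times$, which acts on $\omega_{\mu_p}=k/p$ by multiplication. By Thm.~\ref{thm:criterion}, there is a homomorphism $\alpha\colon\mu_m\to\F_p^\times$ over $k$ whose reduction to $k/p$ is the tautological isomorphism. The kernel of $\alpha$ is open and closed in $\mu_m$, so it is finite locally free. Write $k=k'\times k''$, where $\Spec k'$ is the locus on which the kernel has rank $1$. This locus contains $\Spec k/p$, so $p$ is invertible in $k''$.

Over $k'$, the map $\alpha$ is a closed immersion of finite locally free groups of the same order, and hence an isomorphism. So $m$ is invertible in $k'$. Let $g\in\F_p^\times$ be the reduction of $\zeta$, and let $z=\alpha^{-1}(g)\in k'$. Then $z$ has order exactly $m$ in every residue field, so $\Phi_m(z)=0$. Thus $\zeta\mapsto z$ defines a ring map $\Z[\zeta,1/m]\to k'$. Since $z\equiv g\pmod{pk'}$, the image of $\Spec k'$ contains no prime above $p$ other than $(p,\zeta-g)$. Hence $k'$ is a $\Lambda_p$-algebra.
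\end{proof}

\begin{remark}
The arity is optimal too: over a nonzero $\F_p$-algebra, $\mu_p$ is $n$-polar if and only if $n-1$ divides $p-1$. Indeed, an action as in Thm.~\ref{thm:criterion} is a homomorphism $\mu_{n-1}\to\F_p^\times=\mu_{p-1}$ compatible with the inclusions in $\mathbb G_m$. Conversely, we can restrict the action of $\mu_{p-1}$ to any subgroup.
\end{remark}

\begin{proof}[Proof of Thm.~\ref{thm:formal}]
The case $p=2$ is trivial, and $p=3$ is Prop.~\ref{prop:three}. If $k$ is perfect, then $G$ splits naturally as $G^c\times G^e$, with $G^c$ a connected formal $p$-group and $G^e$ \'etale \cite[\S I.7]{Fo}. Let $\tau$ act by $\zeta$ on $G^c$ and trivially on $G^e$. The first action has weight one by the previous proof. The second has weight one because $G^e$ takes central extensions to bijections.

Now let $p\ge5$ and $a\in k\setminus k^p$. Consider the formal group
\[
G=\{(x,i)\in\mathbb G_m\times\Z\mid x^p=a^i\}=\coprod_{i\in\Z}T_i,\qquad T_i=\Spec k[x]/(x^p-a^i).
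\]
Suppose that it factors through $\pol$ on finite-dimensional algebras. Multiplication by $\zeta$ is a natural automorphism of $\pol(A)$, so it induces an automorphism $\tau$ of $G$. On algebras with zero product, multiplication by $\zeta$ is an algebra map. So $\tau$ acts by $\zeta$ on the Lie algebra, and therefore also on the identity component $T_0=\mu_p$. On the component group $\Z$, it acts by $\pm1$.

The $\mu_p$-torsor $T_i$ has class $a^i$ in $H^1_{\mathrm{fppf}}(k,\mu_p)=k^\times/k^{\times p}$. The isomorphism $\tau\colon T_1\to T_{\pm1}$ shows that $a^\zeta=a^{\pm1}$ in this group. Since the class of $a$ has order $p$, we get $\zeta\equiv\pm1\pmod p$. This is impossible for $p\geq5$.
\end{proof}

\begin{remark}
The factorization of the free group functors in \cite{B1} extends as well. Let $\mathcal C$ be an additive category of groups with cokernels, on which a weight one automorphism $\tau$ as above is natural. Suppose that each functor $G\mapsto G(A)$ is corepresented by an object $\Fr(A)$. Then the cokernel $\widetilde{\Fr}(P)$ of $\Fr(\sigma)-\tau$ on $\Fr(\hull P)$ corepresents $G\mapsto\tilde G(P)$. By Yoneda's lemma, $\Fr\cong\widetilde{\Fr}\circ\pol$.
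\end{remark}

\subsection{Representability}

\begin{proof}[Proof of Thm.~\ref{thm:representable}]
We may assume that $p$ is odd. The automorphism $\tau=\zeta$ grades the augmentation ideal $R$ of $\Reg G$, and $R_1=P_G$ is closed under $p$-fold products. The set $G^\mu(B)$ consists of the graded algebra maps $R\to B$. We first show that $R_1$ generates $R$ as an ideal. As $\Reg G$ is a colimit, it is enough to do this when $G$ is killed by some $p^r$.

Consider first $\mu_{p^r}$ over $\Lambda_p$, with augmentation ideal $I$, and put $S=I/(I_1)$. The module $I/I^2=\Z/p^r$ lies in degree $1$, so $S=S^2$. Since $S$ is a finite $\Lambda_p$-module, it has a unit element. If $S\ne0$, we obtain a point $\eta\ne1$ of $\mu_{p^r}$ in an algebraically closed field $K$ at which all of $I_1$ vanishes. The $m$ points $\tau^i\eta$ are distinct and different from $1$. So there is an $f\in I\otimes K$ with $f(\tau^i\eta)=\zeta^i$ for all $i$. Its component of degree $1$ takes the value $1$ at $\eta$, a contradiction. Thus $I=(I_1)$.

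For general $G$, put $S=R/(R_1)$. The quotient map is a point of $G^\mu(S)$, which we view as an element $g$ of the convolution algebra $D=\Hom_k(\Reg G,S_+)$. This algebra is commutative and is graded through $S_+$, with $D_1=0$. We have $g^{p^r}=1$ and $\sigma(g)=g^\zeta$. Hence $g$ defines a graded map of unital $\Lambda_p$-algebras $\Reg{\mu_{p^r}}\to D$. This map kills $I_1$, and so it kills $I$. Therefore $g=1$, which means that the quotient map $R\to S$ is zero. Thus $R=(R_1)$.

It follows that $R_j=R_1R_{j-1}$ for $2\le j\le m$. So $\hull(R_1)\to R$ is surjective, and it is bijective in degree $1$. By Lemma~\ref{lemma:surjection}, the point $\id_R\in G^\mu(R)$ lifts to a graded section $R\to\hull(R_1)$. This section is surjective in degree $1$, and hence surjective. So $R\cong\hull(R_1)$, and
\[
\tilde G(P)=\Hom_{\mathrm{graded}}(\hull R_1,\hull P)=\Hom_{\Pol_p(k)}(R_1,\hull(P)_1)=\Hom_{\Pol_p(k)}(P_G,P).\qedhere
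\]
\end{proof}

\section{Smooth algebraic groups}\label{sec:smooth}

Let $k$ be algebraically closed of characteristic $p\geq3$. By Thm.~\ref{thm:criterion}, a smooth group $G$ is $p$-polar if and only if it has an automorphism $\tau$ with $\tau^m=1$ which acts on $\Lie G$ as the scalar $\zeta$. This property passes to smooth $\tau$-stable subgroups, and to quotients by normal ones.

\begin{proof}[Proof of Thm.~\ref{thm:smooth}]
The listed groups are $p$-polar. For $p=3$ this is Prop.~\ref{prop:three}. Commutative unipotent groups are killed by a power of $p$, so Thm.~\ref{thm:padic} applies to them. The two elliptic curves have automorphism groups $\mu_4$ and $\mu_6$, acting faithfully on their Lie algebras.

Conversely, let $\tau$ be given. If $p=3$, then the map $x\mapsto x^{-1}\tau(x)$ has differential $-2$, so it is dominant. The automorphism $\tau$ inverts every element of its image. Hence $\tau$ is the inversion, and $G$ is commutative. From now on let $p\ge5$, so that $\varphi(m)\geq2$. Recall that $X^m-1$ has distinct roots modulo $p$.

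\emph{Step 1: $G$ is commutative, and an extension of an abelian variety by a unipotent group.}
Let $U$ be the largest smooth connected affine subgroup. It is normal and $\tau$-stable, and $G/U$ is an abelian variety by Chevalley's theorem. Since $\zeta[v,w]=\zeta^2[v,w]$, the Lie algebra of $G$ is abelian. A nontrivial semisimple group in odd characteristic has a nonabelian Lie algebra, so $U$ is solvable.

Let $T$ be the quotient of $U$ by its unipotent radical. The characteristic polynomial of $\tau$ on the cocharacter lattice of this torus is a product of polynomials $\Phi_d$ with $d\mid m$, and it is congruent to $(X-\zeta)^{\dim T}$ modulo $p$. Only $\Phi_m$ has the root $\zeta$ modulo $p$, and it has other roots too. So $T$ is trivial and $U$ is unipotent.

On any smooth connected commutative unipotent group with such an automorphism, $\tau$ is multiplication by $\zeta\in\Z_p$. Indeed, the group is killed by a power of $p$, so it is the product of eigengroups for the $m$th roots of unity in $\Z_p$. These are smooth and connected, and all but the one for $\zeta$ have zero Lie algebra.

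Apply this to the quotients of the lower central series $U=U_1\supset U_2\supset\cdots$. Commutators give a biadditive map $U_1/U_2\times U_1/U_2\to U_2/U_3$ whose image generates the target. So $\tau$ acts on $U_2/U_3$ both as $\zeta$ and as $\zeta^2$. Hence $U_2=U_3$, and $U$ is commutative. By Rosenlicht's theorem \cite{Ro}, $G$ is generated by $U$ and its centre, so $G$ is commutative.

\emph{Step 2: $G$ splits.}
Choose $r$ with $p^rU=0$, and let $B=p^rG$. This is a $\tau$-stable abelian subvariety with $G=U+B$. We are done if $B=0$, so let $g=\dim B>0$. For each proper divisor $d$ of $m$, the endomorphism $\tau^d-1$ of $B$ is an \'etale isogeny. Hence $\Phi_m(\tau)=0$ on $B$, and the characteristic polynomial of $\tau$ is $\Phi_m^{2g/\varphi(m)}$.

Therefore $B[p^\infty]$ is a product of $\varphi(m)$ eigengroups of height $2g/\varphi(m)$. The eigengroup for $\zeta$ has dimension $g$, and the others have dimension $0$. Dimension is at most height, so $\varphi(m)=2$ and $p\in\{5,7\}$. Moreover, the eigengroup for $\zeta$ has height equal to its dimension, so it is of multiplicative type. Thus $B$ is ordinary. The unipotent group scheme $U\cap B$ lies in this eigengroup, so it is trivial, and $G=U\times B$.

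\emph{Step 3: $B\cong E^g$.}
An ordinary abelian variety has a canonical lift to an abelian scheme over $W(k)$, to which all its endomorphisms lift \cite[Ch.~V, \S3]{Me}. On the Lie algebra of the lift, $\tau$ is again the scalar $\zeta$, because its eigenspace decomposition can be read off modulo $p$.

Over $\mathbb C$, an abelian variety with such an automorphism is $\mathbb C^g/\Gamma$, where $\Gamma$ is a lattice stable under the scalars $\Z[\zeta]$. This ring is the ring of Gaussian or Eisenstein integers, so $\Gamma$ is free over it and $\mathbb C^g/\Gamma\cong(\mathbb C/\Z[\zeta])^g$. By the Lefschetz principle, the generic fibre of the lift becomes isomorphic to $E^g$ over a finite extension, where $E$ is given by the equation in the theorem. Both sides have good reduction, so the isomorphism extends to their N\'eron models. Hence $B\cong E^g$.
\end{proof}

\section{Graded groups}\label{sec:graded}

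In this section $k$ is a $\Z_{(p)}$-algebra, and algebras are nonnegatively graded and graded-commutative. Following \cite{B2}, a \emph{graded $p$-polar algebra} is a graded module $P$ with products $P_d^{\otimes p}\to P_{pd}$ which embeds, compatibly with these products, in a graded algebra. Its hull is defined as before, imposing relations only for $p$-tuples of equal degree. For $p\nmid j$, put
\[
S_j=\{jp^i\mid i\ge0\}\quad\text{and}\quad P_{(j)}=\bigoplus_{d\in S_j}P_d .
\]
Each $P_{(j)}$ is a polar subalgebra of $P$.

A graded affine group is a representable functor from graded algebras to abelian groups. A graded formal group is an abelian group functor that is a filtered colimit of functors represented by finite algebras. We evaluate the latter on algebras concentrated in finitely many degrees. Both kinds of functor preserve finite limits. The discussion of central extensions in Sections~\ref{sec:weight} and \ref{sec:padic}, including Lemma~\ref{lemma:additive}, holds verbatim in this setting.

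We need a splitting into $p$-typical parts. For connected Hopf algebras over a field, it goes back to Schoeller \cite{Scho}. We construct it with Witt vector idempotents, as in Cartier's $p$-typification.

Let $\mathbb W_N(k)$ be the ring of big Witt vectors of length $N$. Its additive group is $1+zk[z]$ modulo $z^{N+1}$, under multiplication. If $f=\prod(1-a_iz)$ and $g=\prod(1-b_lz)$, then their product in this ring is $\prod(1-a_ib_lz)$, and the ghost components of $f$ are $w_d(f)=\sum a_i^d$. The ring $\mathbb W_N(\Z_{(p)})$ contains orthogonal idempotents $e_j$, for $p\nmid j$, which sum to $1$ and are compatible as $N$ varies. They satisfy $w_d(e_j)=1$ for $d\in S_j$ and $w_d(e_j)=0$ otherwise \cite[\S1]{He}.

Let $\mathcal A_N$ be the category of algebras concentrated in degrees $1,\dots,N$. For $A\in\mathcal A_N$ and an element $a$ of an ungraded unital $k$-algebra $K$, define an algebra map
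\[
[a]\colon A\to A\otimes K,\qquad v\mapsto v\otimes a^d\quad(v\in A_d).
\]
For every $f\in1+zk[z]$, there is a finite free $k$-algebra $K$, with $1$ as part of a basis, over which $f=\prod(1-a_iz)$. We call it a \emph{splitting algebra}.

\begin{lemma}\label{lemma:witt}
Let $G$ be an abelian group functor preserving finite limits. Then $\mathbb W_N(k)$ acts naturally on $G|_{\mathcal A_N}$, in such a way that for any splitting algebra $K$ of $f$, the image of $f\cdot x$ in $G(A\otimes K)$ is $\sum_i[a_i]_*x$.
\end{lemma}

\begin{proof}
Let $r\geq\deg f$, let $R=k[t_1,\dots,t_r]$, and let $R_d$ be its part of polynomial degree $d$. Each $[t_i]$ lands in the subalgebra $A'=\bigoplus_dA_d\otimes R_d$ of $A\otimes R$. The point $\sum_i[t_i]_*x\in G(A')$ is $\Sigma_r$-invariant. Since $G$ preserves finite limits and $\Sigma_r$ permutes the monomials, this point lies in
\[
G\Bigl(\bigoplus_{d\le N}A_d\otimes R_d^{\Sigma_r}\Bigr).
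\]
Define $f\cdot x$ by applying the specialization $R^{\Sigma_r}\to k$ which sends $\prod(1-t_iz)$ to $f$. It involves only the first $N$ coefficients of $f$, and the stated formula holds. The map $G(A)\to G(A\otimes K)$ is injective. So the formula shows that $f\cdot x$ does not depend on $r$. Over a common splitting algebra for two polynomials, it also gives the module axioms.
\end{proof}

Thus $G=\bigoplus_je_jG$ on $\mathcal A_N$, compatibly as $N$ varies, and each summand preserves finite limits.

\begin{lemma}\label{lemma:typical}
If a morphism in $\mathcal A_N$ is bijective in all degrees in $S_j$, then it induces an isomorphism on $e_jG$.
\end{lemma}

\begin{proof}
First consider a central extension $E\colon B\to B'$ whose kernel $M$ lies in a single degree $d\notin S_j$. Represent $e_j$ by a polynomial, which we write as $\prod(1-a_iz)$ over a splitting algebra $K$. Then $\sum a_i^d=0$. Since $G$ is additive on algebras with zero product, Lemma~\ref{lemma:witt} gives $e_jG(M)=0$. So $e_jG(B)\to e_jG(B')$ is injective.

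Let $x\in e_jG(B')$, and let $\kappa$ denote the inclusions $B'\to B'\otimes K$ and $M\to M\otimes K$. Then $\kappa_*x=\sum[a_i]_*x$. The pullback $[a_i]^*(E\otimes K)$ is the pushout of $E$ along $v\mapsto v\otimes a_i^d$, so these pullbacks sum to zero. By Lemma~\ref{lemma:additive}, $E\otimes K\in L(\kappa_*x)$. By \eqref{eq:pullback}, $x$ lifts to $\kappa^*(E\otimes K)$, which is the pushout of $E$ along $\kappa$. Pushing out along a linear retraction $M\otimes K\to M$, we find that $x$ lifts to $G(B)$. Applying $e_j$ gives a lift in $e_jG(B)$.

Now factor a general morphism through its image. The surjection is a finite composite of central extensions of the kind just treated, by filtering its kernel by degree. For the inclusion $D\subset A$, use the subalgebras $D+A_{\ge d}$. Each contains the next as an ideal, and the quotient is $A_d/D_d$ with zero product. This quotient vanishes if $d\in S_j$, and it is killed by $e_jG$ otherwise. The result follows by excision.
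\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:graded}]
Necessity follows by restricting to degree $0$. For sufficiency, note that $A\to A_0$ is a naturally split surjection. Hence $G(A)=G_0(A_0)\times G(A_{>0})$. Write $A_{\le N}$ for the quotient $A/A_{>N}$, and define
\[
\tilde G(P)=\tilde G_0(P_0)\times\prod_{p\nmid j}\ \lim_N\ e_jG\bigl(\hull(P_{(j)})_{\le N}\bigr).
\]
If $G$ is representable, or if $A$ is concentrated in finitely many degrees, then
\[
G(A_{>0})=\lim_NG\bigl((A_{>0})_{\le N}\bigr)=\prod_{p\nmid j}\lim_Ne_jG\bigl((A_{>0})_{\le N}\bigr).
\]
By Lemma~\ref{lemma:typical}, it remains to show that $\hull(A_{(j)})\to A_{>0}$ is bijective in each degree $jp^i$. Its composite with $u\colon A_{jp^i}\to\hull(A_{(j)})_{jp^i}$ is the identity, so it suffices to show that $u$ is surjective.

We use induction on $i$ and a partition argument from \cite[\S2]{B2}. Take a monomial of degree $jp^i$ with at least two factors, and order its factors by decreasing degree. Each partial sum of degrees is divisible by the degree of the next factor, which divides $jp^{i-1}$. So the partial sums pass through every multiple of $jp^{i-1}$ up to $jp^i$. The monomial is therefore, up to sign, a product of $p$ monomials of degree $jp^{i-1}$. These lie in the image of $u$ by induction, and then so does their product.

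The last assertion of the theorem follows from Thm.~\ref{thm:padic}.
\end{proof}

\end{document}
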